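\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{;}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Limits of Biased Nets: A Classification of Well-Posed Conditional Specifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Biased nets describe network structure through latent events, each of which may create or block a tie. \citet{butts2024} showed by a three-vertex example that the resulting tie probabilities need not be the full conditionals of any random graph. Here we determine which specifications are affected. For the standard five-parameter family, we find the exact set of well-posed models at every order. For arbitrary bias statistics, we show that a family is well-posed either throughout the interior of its parameter space or almost nowhere, and that the well-posed families with monotone statistics are those defined by matroids. Our main result concerns statistics that count subgraphs of bounded size. Once the network is large relative to these subgraphs, a well-posed model must take one of four forms, whatever its parameter values, and none of the four contains a closure effect. Finally, we show that in sparse networks the sibling bias is not even approximately well-posed.
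\end{abstract}

\section{Introduction}

Theories of network formation are usually stated locally: they say how likely one actor is to nominate another, given the ties that surround them. Statistical analysis, on the other hand, requires a distribution for the network as a whole. Passing from the first kind of description to the second is an old problem, and it has long been known that plausible conditional probabilities can fail to belong to any joint distribution \citep{brook1964,besag1974}. Exponential family random graph models (ERGMs) avoid the difficulty by starting from the joint distribution. Frameworks that start from a mechanism must confront it.

Biased net theory is one such framework. It attributes departures from randomness to unobserved events that prompt an actor to return a nomination (the parent bias), to nominate someone with whom they share a nominator (the sibling bias), or to do so when both circumstances hold (the double role bias). The theory was first developed in terms of a tracing process \citep{rapoport1957,fararo1964}. \citet{skvoretz2004} recast it through approximate conditional tie probabilities, which they used for pseudolikelihood estimation.

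\citet{butts2018} observed that these probabilities can be incompatible, and proposed using them as the update rule of a Markov chain instead. \citet{butts2024} proved the incompatibility for the model with baseline and sibling effects on three vertices, and extended the chain to include inhibitory events such as satiation. That counterexample does not say which other models fail. In particular, it leaves open whether closure could be rescued by a different choice of bias events or parameter values, and whether the conditionals become good approximations in large networks. General tests of compatibility are available, including for network formation processes \citep{betancourt2025}, as are analyses of the chains that incompatible conditionals generate \citep{chen2015,takabatake2026}. We know of no work that determines which biased nets pass these tests.

In this paper we give such a classification. We first settle the standard family completely (Theorem~\ref{t_std}). We then characterize well-posed families with arbitrary statistics (Theorem~\ref{t_gen}), and list all well-posed models built from subgraph counts in large networks, with no exceptional parameter values (Theorem~\ref{t_count}). Lastly, we determine which standard models are approximately well-posed in the sparse regime (Theorem~\ref{t_approx}).

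\section{Conditional Specification of Biased Nets}

\subsection{Bias Events and Tie Probabilities}

Let $V$ be a set of $N$ vertices and $E$ the set of ordered pairs of distinct vertices, which we call arcs. We identify a digraph with a subset of $E$, write $z+a$ for $z\cup\{a\}$, and write $\bar a$ for the reverse of the arc $a$. Given formation statistics $t_k$ and inhibition statistics $w_k$ with values in $\{0,1,\ldots\}$, the probability of the tie $a$ when the other ties form the set $z$ is
\begin{equation}\label{e_p}
P_a(z)=\prod_k(1-\phi_k)^{w_k(a,z)}\Big[1-\prod_k(1-\theta_k)^{t_k(a,z)}\Big],
\end{equation}
with $0^0=1$. Thus a tie is present when some formation event occurs and no inhibitory event does. The \emph{standard family} of \citet{butts2024} is
\[
P_{ij}(z)=(1-\delta)^{w_{ij}}\big[1-(1-d)(1-\pi)^{z_{ji}}(1-\sigma)^{\nu_{ij}}(1-\rho)^{z_{ji}\nu_{ij}}\big].
\]
Here $w_{ij}$ is the number of other ties sent by $i$, and $\nu_{ij}$ is the number of common parents of $i$ and $j$, that is, of vertices sending ties to both. In the \emph{dichotomized} version, $\nu_{ij}$ is replaced by $\min(\nu_{ij},1)$. The parameters $d,\pi,\sigma,\rho,\delta$ govern the baseline, parent, sibling, double role and satiation events.

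Put $Q_a=1-P_a$. A specification is \emph{well-posed} if some distribution $\mu$ has the $P_a$ as its full conditionals, meaning that
\begin{equation}\label{e_bal}
\mu(z+a)\,Q_a(z)=\mu(z)\,P_a(z)\qquad\text{for all $a$ and all $z\not\ni a$.}
\end{equation}
This is also the detailed balance equation for the Skvoretz-Fararo biased net process (SFBN), which repeatedly resamples a random arc according to Equation~\ref{e_p}. Our results therefore also say when that process has a reversible equilibrium.

\subsection{A Criterion for Well-Posedness}

For distinct arcs $a,b\notin z$, there are two orders in which to add both to $z$. Throughout the paper we number the four steps involved as follows:
\[
P_1=P_a(z),\qquad P_2=P_b(z+a),\qquad P_3=P_b(z),\qquad P_4=P_a(z+b).
\]
The next lemma is the classical consistency condition \citep{brook1964,besag1974}; see \citet{betancourt2025} for a version concerning networks.

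\begin{lemma}\label{l_sq}
If $\mu$ satisfies Equation~\ref{e_bal} and $\mu(z+a+b)>0$, then
\begin{equation}\label{e_sq}
P_1P_2Q_3Q_4=P_3P_4Q_1Q_2 .
\end{equation}
If all tie probabilities lie in $(0,1)$, the specification is well-posed if and only if Equation~\ref{e_sq} holds for all $a,b,z$. In that case $\mu(y)$ is proportional to the product of the odds $P/Q$ met in adding the ties of $y$ in any order.
\end{lemma}

\begin{proof}
Equation~\ref{e_bal} gives $\mu(z+a+b)Q_1Q_2=\mu(z)P_1P_2$ and $\mu(z+a+b)Q_3Q_4=\mu(z)P_3P_4$. Multiplying by $P_3P_4$ and $P_1P_2$ respectively yields Equation~\ref{e_sq}. If all tie probabilities lie in $(0,1)$, any solution $\mu$ has full support. Conversely, Equation~\ref{e_sq} says that the product of odds is unchanged by transposing two consecutive ties, so that this product is well defined and solves Equation~\ref{e_bal}.
\end{proof}

Four forms of tie probability will recur. With all quantities computed in $z$, and $g$ taking values in $(0,1)$, they are:
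\begin{enumerate}
\item[(A)] $P_{ij}=g(\text{outdegree of } i)$;
\item[(B)] $P_{ij}=g(\text{indegree of } j)$;
\item[(C)] $P_{ij}=g(\text{number of ties})$;
\item[(D)] $P_{ij}=g(\text{number of mutual dyads})$ if $z_{ji}=1$, and $P_{ij}=p_0\in(0,1)$ otherwise.
\end{enumerate}
Each is well-posed. Writing $h(n)=\prod_{k<n}g(k)/(1-g(k))$, we may take $\mu$ proportional to the product of $h$ over the outdegrees in (A), to its product over the indegrees in (B), and to $h(|y|)$ in (C). In (D) we take $h(\text{number of mutual dyads})$ times a factor $p_0/(1-p_0)$ for each non-null dyad. Satiation is an instance of (A), and the parent bias is the instance of (D) with $g$ constant.

\subsection{The Standard Family Is Almost Never Well-Posed}

\begin{theorem}\label{t_std}
Let $N\ge3$ and $(d,\pi,\sigma,\rho,\delta)\in[0,1]^5$. The standard model, dichotomized or not, is well-posed if and only if
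\[
\sigma=\rho=0\quad\text{and}\quad\pi\delta=0,
\]
or one of the following degenerate cases holds: $d\in\{0,1\}$; $\delta=1$; or $\delta=0$ and $\max(\pi,\sigma,\rho)=1$.
\end{theorem}

\begin{proof}
We first exhibit $\mu$ in the degenerate cases. If $d=0$, take the empty graph. If $\delta=0$ and some formation parameter equals 1, take the complete graph. If $d=1$ and $\delta>0$, take $\mu$ proportional to the product over the outdegrees of $h$, where $h(0)=0$, $h(1)=1$, and $h(w+1)[1-(1-\delta)^w]=h(w)(1-\delta)^w$. Now let $\delta=1$ and $0<d<1$. Digraphs with all outdegrees at most 1 have no common parents, so for $\pi<1$ we may condition the $(d,\pi)$ model on this set. For $\pi=1$, fix $\lfloor N/2\rfloor$ disjoint mutual dyads, and let the leftover vertex (if any) send at most one tie, with weight $d/(1-d)$ for each possible tie and weight 1 for none.

Suppose now that no degenerate case holds. If $\sigma=\rho=\pi\delta=0$, the model has form (A) or (D). Conversely, let $\mu$ satisfy Equation~\ref{e_bal}. Every $P_a(z)$ is positive, so the complete graph has positive probability. Moreover $P_a(z)<1$ whenever the tail of $a$ sends another tie. Deleting ties one at a time, we find that every digraph without a vertex of outdegree 0 has positive probability.

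We apply Lemma~\ref{l_sq} twice to the vertices $1,2,3$, letting each further vertex send a single tie to vertex 3. Put $u=1-(1-d)(1-\pi)$.

First take the ties $(1,3),(3,1)$, with $a=(1,2)$ and $b=(2,1)$. Then
\[
(P_1,P_2,P_3,P_4)=\big((1-\delta)d,\ u,\ d,\ (1-\delta)u\big),
\]
and Equation~\ref{e_sq} reduces to $\delta(u-d)=0$. Hence $\pi\delta=0$, and in particular $u<1$.

Next take the ties $(1,2),(3,2)$, with $a=(2,3)$ and $b=(1,3)$. Here $P_2=P_3=(1-\delta)d\in(0,1)$, so Equation~\ref{e_sq} forces $P_1=P_4$. This reads $1-u=(1-u)(1-\sigma)(1-\rho)$, whence $\sigma=\rho=0$.
\end{proof}

\emph{Remark:} The second test uses the same asymmetry as the counterexample of \citet{butts2024}. The first shows that closure is not the only source of failure: the parent bias and satiation are each well-posed, but cannot be combined.

\section{Well-Posedness for General Bias Events}

\subsection{Arbitrary Statistics}

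We now allow any statistics, on any finite set $E$ of edge variables. This includes undirected and inhomogeneous models. We assume only that the vector $t(a,z)$ is never zero, as is the case when there is a baseline event. Call $\xi_a(z)=(t(a,z),w(a,z))$ the \emph{exposure} of $a$ at $z$.

\begin{theorem}\label{t_gen}
For parameters $(\theta,\phi)$ in the open unit cube, the following are equivalent:
\begin{enumerate}
\item[(i)] The specification is well-posed on a set of positive Lebesgue measure.
\item[(ii)] It is well-posed for all parameter values.
\item[(iii)] For all distinct $a,b\notin z$, the multisets $\{\xi_a(z),\xi_b(z+a)\}$ and $\{\xi_b(z),\xi_a(z+b)\}$ are equal.
\end{enumerate}
If the statistics are nondecreasing in $z$, these are also equivalent to:
\begin{enumerate}
\item[(iv)] For every upward closed set $U$ of exposures, the map $z\mapsto z\cup\{a\notin z:\xi_a(z)\in U\}$ is the closure operator of a matroid on $E$.
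\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l_sq}, (iii) implies (ii), which implies (i). Assume (i), and fix $a,b,z$. Equation~\ref{e_sq} is polynomial in the parameters, so it holds identically. Substitute powers of $X$ for the $1-\theta_k$ and powers of $W$ for the $1-\phi_k$, choosing the positive integer exponents so that distinct exposures among the four give distinct polynomials
\[
P_i=W^{v_i}(1-X^{u_i}),\qquad u_i\ge1,\quad v_i\ge0.
\]
We have $(P_1^{-1}-1)(P_2^{-1}-1)=(P_3^{-1}-1)(P_4^{-1}-1)$. At $W=1$ this gives
\[
(X^{-u_1}-1)(X^{-u_2}-1)=(X^{-u_3}-1)(X^{-u_4}-1),
\]
so $\{u_1,u_2\}=\{u_3,u_4\}$. Comparing the orders of the poles at $W=0$ gives $v_1+v_2=v_3+v_4$. Hence $P_1P_2=P_3P_4$. Since Equation~\ref{e_sq} can be written as
\begin{equation}\label{e_sq2}
P_1P_2(1-P_3-P_4)=P_3P_4(1-P_1-P_2),
\end{equation}
we also have $P_1+P_2=P_3+P_4$. Thus $\{P_1,P_2\}=\{P_3,P_4\}$, which is (iii).

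Condition (iii) says that the multiset of exposures met in building a graph $y$ does not depend on the order of its ties. The indicator of a point is a difference of indicators of two upward closed sets. So (iii) holds if and only if, for each $U$, the number $r_U(y)$ of steps with exposure outside $U$ does not depend on the order. If it does not, and the statistics are nondecreasing, the increments $r_U(z+a)-r_U(z)$ lie in $\{0,1\}$ and are nonincreasing in $z$. Then $r_U$ is a matroid rank function \citep[see][Chapter 1]{oxley2011}, whose closure is the map in (iv). Conversely, if that map is a matroid closure, the rank function counts exactly these steps, in any order.
\end{proof}

\emph{Remark:} Condition (iv) admits one natural closure bias. In an undirected graph, let a single event be triggered whenever $i$ and $j$ are already joined by a path of any length. This is the closure of the cycle matroid, and the resulting law is the random-cluster model of \citet{fortuin1972}. Other matroids give its known generalizations \citep{sokal2005}. As we show next, no such example can be built from a connected pattern of bounded size.

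A \emph{configuration} $(A,a)$ consists of a root arc $a$ and a finite set $A$ of other arcs. Its \emph{order} is the number of vertices spanned by $A+a$, and it is \emph{connected} if $A+a$ is weakly connected. Its \emph{count} at $(a,z)$ is the number of $A'\subseteq z$ for which $(A',a)$ is isomorphic to it. Its \emph{dichotomized count} is the indicator that this number is positive.

\begin{corollary}\label{c_dich}
Suppose that each statistic other than the baseline is the count or dichotomized count of a connected configuration with $A\ne\emptyset$ and order at most $r$, and let $N\ge2r$. The family is well-posed on a set of positive measure if and only if these configurations all consist of the reciprocating tie, or all consist of ties sent by the tail of the root, or all consist of ties received by its head.
\end{corollary}

\begin{proof}
The three cases have forms (D), (A) and (B). Conversely, take one configuration, put $C=A+a$, and apply (iv) with $U$ the set where its statistic is positive. The circuits of this matroid through an arc are the copies of $C$ rooted at that arc. Hence the automorphisms of $C$ are transitive on its arcs. If some vertex of $C$ has only one neighbor, it follows that $C$ is a mutual dyad, an out-star or an in-star.

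Suppose instead that every vertex has at least two neighbors. Take a deepest leaf of a depth-first search tree of the underlying graph, together with its parent $v$. Every child of $v$ is a leaf and is adjacent to a proper ancestor of $v$, so deleting the two chosen vertices leaves $C$ connected. By transitivity we may take them to be the endpoints of $a$. Glue two copies of $C$ along these endpoints. By circuit elimination, the union contains a copy $C'$ of $C$ that avoids $a$.

Now either all vertices of $C$ are equivalent, or they fall into one class of sources and one of sinks. In either case, if $C'$ contains a non-root vertex, it contains all arcs of the union at that vertex. By connectivity, $C'$ then contains every vertex of one of the glued copies. So it lies within that copy with $a$ removed, which has too few arcs.

It remains to exclude mixtures. By (iii), $\xi_a(z)\ne\xi_a(z+b)$ implies $\xi_a(z)=\xi_b(z)$. If the parent bias occurs with a star, this fails for $b=\bar a$ and $z$ a copy of the star rooted at $a$. If both kinds of star occur, let $a$ and $b$ share a tail. Let $z$ contain the in-star rooted at $a$, together with an out-star rooted at $a$ that lacks only $b$, on otherwise distinct vertices. The implication again fails.
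\end{proof}

The undirected analogue of the matroid step is due to \citet{simoes1973}, who showed that the copies of finitely many connected graphs cannot in general serve as circuits.

\subsection{Subgraph Counts at Every Parameter Value}

Theorem~\ref{t_gen} allows a null set of exceptional parameter values, and one might hope to recover closure by tuning several biases against each other. In small networks this is possible. Let $D_a(z)$ be the number of transitive triples that $a$ would complete, and consider the ERGM with conditional log-odds $\alpha+\beta D_a$, where $\beta>0$. For this model,
\[
-e^{-\alpha}\log Q_a=e^{-\alpha}\log\big(1+e^{\alpha+\beta D_a}\big)\longrightarrow e^{\beta D_a}=\prod\big(1+(e^\beta-1)z_bz_{b'}\big)\qquad(\alpha\to-\infty),
\]
the product being over the pairs $\{b,b'\}$ that form a transitive triple with $a$. As multilinear polynomials in $z$, both sides involve only unions of such pairs, and the limit has a positive coefficient on each union. For sufficiently negative $\alpha$, this ERGM is therefore a biased net whose statistics count connected configurations of order at most $N$.

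Our main result shows that such tuning becomes impossible when $N$ is large relative to the configurations. A \emph{count statistic of order at most $r$} is a sum of counts of configurations of order at most $r$, connected or not. For $r\ge3$, put
\[
Z(r)=39+21320\,(r-3),\qquad N_0(r)=4+8(r-2)Z(r).
\]
In particular, $N_0(3)=316$.

\begin{theorem}\label{t_count}
Let $r\ge3$ and $N\ge N_0(r)$. Suppose that all formation and inhibition statistics are count statistics of order at most $r$, that there is a baseline event with $d>0$, and that all parameters lie in $[0,1)$. Then the specification is well-posed if and only if it has one of the forms (A)--(D). If the configurations are connected, it is well-posed if and only if $P_{ij}$ is a function of just one of the outdegree of $i$, the indegree of $j$, and $z_{ji}$.
\end{theorem}

We have already shown sufficiency. The idea behind necessity is that Equation~\ref{e_sq}, if it holds on enough graphs, must hold as a formal identity among exponentials. It can then be continued to negative counts, where its terms separate.

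\subsubsection{From Finite Graphs to Formal Identities}

Assume that the specification is well-posed. Write
\[
P_a(z)=e^{-M_a(z)}\big(1-e^{-L_a(z)}\big),\qquad L_a(z)=\sum_{A\subseteq z}\lambda(A,a),\qquad M_a(z)=\sum_{A\subseteq z}\kappa(A,a).
\]
The weights $\lambda,\kappa$ are nonnegative and invariant under relabeling, and $\lambda(\emptyset,a)>0$. These formulas define $P_a(z)\in(0,1)$ on vertex sets of any size. Call a configuration \emph{active} if $\lambda+\kappa>0$ on it. Since $N_0$ is increasing, we may take $r$ to be the largest order of an active configuration. (If that order is 2, then $P_{ij}$ depends only on $z_{ji}$, and we are done.) Active configurations of order $r$ will be called \emph{largest}.

Fix distinct arcs $a,b$, and call the set of their endpoints the \emph{core}. Fix also a set $\zeta$ of arcs within the core, with $a,b\notin\zeta$. An \emph{extension} is a finite set $y$ of arcs, each having an endpoint outside the core, where the supply of outside vertices is unlimited. With $z=\zeta\cup y$, number $L_i$ and $M_i$ in the same way as $P_i$, and put $T_i=L_i+M_i$. We regard all of these as functions of $y$.

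Let $\mathcal W$ be the real span of the $L_i$, the $M_i$ and the constants. Each $F\in\mathcal W$ has a unique expansion $F(y)=\sum_{A\subseteq y}c_F(A)$. Its coefficients are invariant under relabeling of the outside vertices, and vanish when $A$ has more than $r-2$ of them. For $F=L_i$ or $M_i$ they are nonnegative. We say that two members of $\mathcal W$ are in the same \emph{class} if they differ by a constant.

\begin{lemma}\label{l_formal}
Let $F_1,\ldots,F_k\in\mathcal W$, with $k\le40$, and let $\gamma_1,\ldots,\gamma_k$ be real. Suppose that $\sum_j\gamma_je^{F_j(y)}=0$ for every extension with at most $N_0(r)-4$ outside vertices. Then the terms in each class sum to zero identically.
\end{lemma}

\begin{proof}
Exponentials of real polynomials with pairwise nonconstant differences are linearly independent, as one sees by comparing growth along a generic line. We also use a bound of \citet[Theorem 9]{koiran2015}, which builds on \citet{voorhoeve1975}: if $f_1,\ldots,f_k$ are linearly independent and analytic on $\mathbb R$, their sum has at most $k-1+2\sum_{j\le k}Z_j$ distinct real zeros, where $Z_j$ is the number of real zeros of the Wronskian of $f_1,\ldots,f_j$.

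For exponentials of polynomials of degree at most $r-2$, that Wronskian is an exponential times a nonzero polynomial of degree at most $(r-3)\binom j2$. So a linear combination of at most 40 such exponentials either vanishes identically or has at most $39+2(r-3)\binom{41}{3}=Z(r)$ real zeros.

If $F\in\mathcal W$ is nonconstant, a minimal nonempty $A$ with $c_F(A)\ne0$ has $F(A)\ne F(\emptyset)$. Modulo constants, $\mathcal W$ has dimension at most 8. We can therefore choose extensions $G_1,\ldots,G_8$, each with at most $r-2$ outside vertices, such that every nonconstant $F\in\mathcal W$ has $F(G_l)\ne F(\emptyset)$ for some $l$.

Let $y(n)$ consist of $n_l$ copies of $G_l$ for each $l$, all disjoint outside the core. Any $A$ with $c_F(A)\neq0$ meets at most $r-2$ of these copies. Hence $F(y(n))$ is a polynomial in $n$ of degree at most $r-2$, and it is constant only if $F$ is. The given sum vanishes for $n\in\{0,\ldots,Z(r)\}^8$. Applying the zero bound to one variable at a time, we see that it vanishes on $\mathbb R^8$. Linear independence completes the proof.
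\end{proof}

When expanded, Equation~\ref{e_sq2} has at most 40 terms, so Lemma~\ref{l_formal} applies and the equation holds for all extensions. More is true. Fix a nonempty extension $A$, and call $(\ell_i,m_i)=(c_{L_i}(A),c_{M_i}(A))$ its \emph{rates}. Replacing each $L_i$ by $L_i+\ell_i\log x$ and each $M_i$ by $M_i+m_i\log x$ multiplies all terms in a class by the same factor. Thus, for every extension and all $x>0$ other than poles,
\begin{equation}\label{e_R}
(R_1-1)(R_2-1)=(R_3-1)(R_4-1),\qquad\text{where } R_i=\frac{x^{m_i}e^{M_i}}{1-x^{-\ell_i}e^{-L_i}} .
\end{equation}
The behavior of $R_i$ as $x\to0$ is given by
\begin{equation}\label{e_exp}
R_i=\begin{cases}x^{m_i}/P_i&\text{if }\ell_i=0,\\[2pt]
-x^{\ell_i+m_i}\big(e^{T_i}+x^{\ell_i}e^{T_i+L_i}+O(x^{2\ell_i})\big)&\text{if }\ell_i>0.\end{cases}
\end{equation}

Suppose that $b\ne\bar a$ and that $A$ has $r-2$ outside vertices. An active configuration containing $A$ has no room for any core arc except the reverse of its root. So the indices 1 and 4 have the same rates $(\ell,m)$, and the indices 2 and 3 have the same rates $(\ell',m')$.

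We say that $a$ \emph{depends on} $b$ if $T_1\not\equiv T_4$. Equivalently, some active configuration rooted at $a$ contains $b$ and has its other core arcs in $\zeta$.

\begin{lemma}\label{l_dep}
Suppose that $b\ne\bar a$ and that $a$ depends on $b$. Then $P_1\not\equiv P_4$ and $P_2\not\equiv P_3$. Moreover, $\ell+m=\ell'+m'$ for every $A$ with $r-2$ outside vertices.
\end{lemma}

\begin{proof}
If $L_1\equiv L_4$, then $M_1\not\equiv M_4$, and so $P_1\not\equiv P_4$. Otherwise a configuration with $\lambda>0$ contains $b$, and hence has a non-root vertex. Moving its non-root vertices outside the core shows that $L_1$ and $L_4$ are nonconstant. If $P_1\equiv P_4$, then
\[
e^{-M_1}-e^{-T_1}\equiv e^{-M_4}-e^{-T_4},
\]
with two distinct classes on each side. Lemma~\ref{l_formal} then gives $T_1\equiv T_4$, a contradiction. By Equation~\ref{e_sq}, $P_1=P_4$ exactly when $P_2=P_3$, which proves the first claim.

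Suppose that $\ell+m<\ell'+m'$. Equations~\ref{e_R} and~\ref{e_exp} give
\[
R_1-R_4=R_3-R_2+R_1R_2-R_3R_4=O(x^{\ell'+m'}).
\]
So the leading coefficients of $R_1$ and $R_4$ agree, and $P_1\equiv P_4$ or $T_1\equiv T_4$. Both are impossible. If $\ell+m>\ell'+m'$, we likewise get $P_2\equiv P_3$ or $T_2\equiv T_3$. The latter implies the former because the weights are nonnegative, so this too is impossible.
\end{proof}

\subsubsection{When a Largest Configuration Is Attached to Its Root}

Suppose that some largest configuration $(B,a)$ has an arc joining an endpoint of $a=(i,j)$ to a non-root vertex. This is automatic for connected configurations. Reversing all arcs interchanges (A) and (B), so we may assume that the endpoint is $i$. We show that (A) holds.

Let $b$ be any arc not incident with $i$, and let $\zeta$ contain all core arcs except $a$ and $b$. Place the non-root vertices of $B$ outside the core, and use the rates of $A=B\setminus\{\bar a\}$. Then $\ell+m>0$. On the other hand, a configuration rooted at $b$ and containing $A$ would span $r-2$ outside vertices, the endpoints of $b$, and $i$. This is too many, so $\ell'+m'=0$. By Lemma~\ref{l_dep}, no active configuration rooted at $a$ contains $b$.

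Next let $b=(k,i)$ with $k\ne j$, and choose $\zeta$ as before. The arc $a$ is not incident with the tail of $b$, so $P_2\equiv P_3$ by the previous paragraph. By Lemma~\ref{l_dep}, $a$ does not depend on $b$. Thus active configurations rooted at $a$ consist of ties sent by $i$ and possibly $\bar a$.

Finally, let $b=\bar a$, and use the rates of $A=B\setminus\{\bar a\}$, which we now know to be an out-star at $i$. The rates vanish for the indices 2 and 3, so $R_2-1$ and $R_3-1$ are positive and do not vary with $x$. They do not both vanish for the index 4, so $R_4\to0$ as $x\to0$. Equation~\ref{e_R} shows that $R_1-1$ has a negative limit. Its rates therefore cannot both vanish, and $R_1\to0$ also. Taking the limit gives $R_2=R_3$, that is, $P_2\equiv P_3$. Reciprocation thus has no effect, and (A) holds.

This completes the proof for connected configurations.

\subsubsection{When No Largest Configuration Is Attached to Its Root}

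In the remaining case, $r\ge4$, and every largest configuration consists of arcs among non-root vertices and possibly the reverse of the root. Call $s\in\{0,1\}$ \emph{admissible} if $s=1$, or if $s=0$ and some largest configuration omits the reverse of its root. Let $a$ and $b$ be vertex-disjoint, and put $\zeta=\{\bar b\}$ if $s=0$ and $\zeta=\{\bar a,\bar b\}$ if $s=1$. We claim that
\begin{equation}\label{e_claim}
P_1\equiv P_3\qquad\text{whenever $s$ is admissible.}
\end{equation}

Placing an arc of a suitable largest configuration at $b$ shows that $a$ depends on $b$. It also shows that $T_4-T_1$ is nonconstant if $r\ge5$. Consider the extensions $A$ that span $r-2$ outside vertices and no core vertex. Their rates satisfy $\ell\le\ell'$ and $m\le m'$, because $\bar b\in\zeta$. By Lemma~\ref{l_dep}, $(\ell,m)=(\ell',m')$ for all of them. At least one has nonzero rates.

\paragraph{Some $A$ has $\ell=0<m$:} Here $R_i=x^m/P_i$, and Equation~\ref{e_R} shows that the pairs $1/P_1,1/P_2$ and $1/P_3,1/P_4$ have equal sums and equal products. So $(P_1-P_3)(P_1-P_4)\equiv0$. A product of two sums of exponentials cancels class by class only if one factor does: order the classes lexicographically and multiply the leading terms. Since $P_1\not\equiv P_4$, Lemma~\ref{l_formal} gives Equation~\ref{e_claim}.

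\paragraph{Every $A$ with nonzero rates has $\ell>0$:} We first show that, when $r=4$, the increments satisfy
\begin{equation}\label{e_inc}
(L_4-L_1,\ M_4-M_1)\equiv(L_2-L_3,\ M_2-M_3).
\end{equation}
For $r=4$, the set $A$ is a single arc or a mutual dyad. Let $\alpha$ and $\beta$ be the respective pairs of rates. Only largest configurations rooted at one of $a,b$ can contain the other. So the left side of Equation~\ref{e_inc} equals $\alpha+\beta$, and the right side equals $\alpha+s\beta$.

We must therefore exclude $s=0$ with $\beta=(\ell,m)\ne0$. Apply Equation~\ref{e_R} with these rates, recalling that $\ell>0$. If $m>0$, letting $x\to\infty$ gives $M_1+M_2=M_3+M_4$, which says that $m=0$. If $m=0$, then $R_i-1$ has no zero for $x>0$ and has a simple pole at $x^\ell=e^{-L_i}$. Comparing poles gives $L_1+L_2=L_3+L_4$, which says that $\ell=0$. Both are contradictions, and Equation~\ref{e_inc} follows.

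Now let $r\ge4$ be arbitrary, and take any $A$ with $\ell>0$. The terms of order $x^{\ell+m}$ in Equation~\ref{e_R} give
\begin{equation}\label{e_S}
e^{S_1}+e^{S_2}\equiv e^{S_3}+e^{S_4}
\end{equation}
for $S=T$. If $r\ge5$, then $S_1$ and $S_4$ lie in different classes, so Lemma~\ref{l_formal} gives $S_1\equiv S_3$ and $S_2\equiv S_4$. If $r=4$, the same conclusion follows from Equation~\ref{e_S}, because $S_4-S_1=S_2-S_3$ is a positive constant.

It follows that $R_1R_2-R_3R_4=O(x^{3\ell+2m})$. The terms of order $x^{2\ell+m}$ now give Equation~\ref{e_S} for $S=T+L$, and the same argument applies again. Hence $L_1\equiv L_3$ and $M_1\equiv M_3$. This proves Equation~\ref{e_claim}.

\paragraph{Identifying the model:} Take any digraph $z$ on $V$ and any $a,a'\notin z$ such that $z_{\bar a}$ and $z_{\bar a'}$ are admissible. Form $z_n$ by adding $n$ disjoint arcs on new vertices. For $n\ge1$, let $b$ be the reverse of one of them. Equation~\ref{e_claim} gives $P_a(z_n)=P_b(z_n)=P_{a'}(z_n)$. The difference $P_a(z_n)-P_{a'}(z_n)$ is a combination of four exponentials of polynomials in $n$ with infinitely many zeros, so it also vanishes at $n=0$. Thus
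\begin{equation}\label{e_swap}
\mu(z+a)=\mu(z+a').
\end{equation}
If 0 is admissible, this holds without restriction. Then $\mu(y)$ depends only on $|y|$, and (C) holds.

Suppose that 0 is not admissible. Take any $b\ne a,\bar a$, and let $\zeta$ contain all core arcs except $a$, $\bar a$ and $b$. Let $A$ be the non-root part of a largest configuration, placed outside the core. Its rates satisfy $\ell+m=0<\ell'+m'$, so $a$ does not depend on $b$. Hence $P_a$ equals a constant $p_0$ whenever $\bar a$ is absent. Therefore $\mu(y)$ is the probability of the graph formed by the mutual dyads of $y$, times $p_0/(1-p_0)$ for each asymmetric dyad. By Equation~\ref{e_swap}, the first factor is unchanged when one mutual dyad is moved, so it depends only on their number. This is (D), and Theorem~\ref{t_count} is proved. \qed

\section{Approximate Well-Posedness in Sparse Networks}

\citet{skvoretz2004} offered their conditionals as approximations, so exact incompatibility might be harmless in large networks. To examine this, let $Y\sim\mu$ and define
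\[
\Delta(\mu)=\sum_a\mathbf E\,\big|\Pr(Y_a=1\mid Y^c_a)-P_a(Y^c_a)\big|=\sum_a\sum_{z\not\ni a}\big|\mu(z+a)Q_a(z)-\mu(z)P_a(z)\big|,
\]
where $Y_a^c$ is the set of ties other than $a$. This is the total error of the specification, measured in ties. (\citet{takabatake2026} study a Kullback-Leibler analogue.) In a sparse network, a good approximation should have $\Delta=o(N)$.

\begin{theorem}\label{t_approx}
Fix $c>0$ and $\pi,\sigma,\rho,\delta\in[0,1)$, and consider the standard model with $d=c/N$, dichotomized or not.
\begin{enumerate}
\item[(i)] If $\sigma=0$ and $\pi\delta=0$, there are distributions with $\mathbf E|Y|=O(N)$ and $\Delta=O(1)$.
\item[(ii)] Otherwise, for every $K$ there is an $\epsilon>0$ such that, for all large $N$, every distribution with $\mathbf E|Y|\le KN$ has $\Delta\ge\epsilon N$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), take the well-posed model obtained by setting $\rho=0$. If $\pi=0$, each tie has conditional probability at most $d$. If $\delta=0$, the dyads are independent and each tie has probability $O(1/N)$. In both cases, $j$ nominates $i$ and shares a parent with $i$ with probability $O(N^{-2})$. The two specifications agree off this event, so $\Delta=O(1)$.

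For (ii), take $K$ to be a positive integer, and suppose that $\Delta\le\epsilon N$ with $\epsilon\le1$. Constants below depend only on $K$ and the fixed parameters.

The expected number of vertices with total degree at most $4K$ is at least $N/2$. So for some $w\le4K$, the set $S$ of such vertices with outdegree $w$ has $\mathbf E|S|\ge N/(8K+2)$. By Jensen's inequality, $\mathbf E|S|^3\ge\eta N^3$, where $\eta=(8K+2)^{-3}$.

Call an ordered triple of distinct vertices \emph{good} if its ties with the remaining vertices satisfy two conditions. First, each member has at most $4K$ such ties, exactly $w$ of them outgoing. Second, no two members have a common parent among the remaining vertices. For a digraph $H$ on $\{1,2,3\}$, let $n_H$ be the expected number of good triples on which $Y$ induces $H$.

We first show that $n_\emptyset\ge\eta N^3/2$ when $\epsilon$ is small and $N$ is large. Only $O(N^2)$ triples in $S^3$ have repeated or adjacent members, so it remains to control common parents.

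If $\sigma>0$, any $i,j\in S$ with a common parent have $P_{ij}\ge\sigma(1-\delta)^{4K}$. Since $\sum_a\mathbf EP_a\le KN+\Delta$, the expected number of such pairs is $O(N)$, and they lie in $O(N^2)$ triples.

If $\sigma=0$, then $\delta>0$. Ties sent by vertices of outdegree above $\sqrt N$ have $P_a\le(1-\delta)^{\sqrt N-1}$, so their expected number is at most $\Delta+o(1)$. Their heads lie in at most $3\epsilon N^3+o(N^3)$ triples on average. Parents of smaller outdegree account for at most $\sqrt N\,|Y|$ pairs, and hence for $O(N^{5/2})$ triples on average. This proves the bound on $n_\emptyset$.

Within a good triple inducing $H$, the probability $P_a$ is $(1-\delta)^w$ times its value in the three-vertex graph $H$. It is bounded away from 1. Let $\omega_a(H)$ be the corresponding odds. Summing the terms in the definition of $\Delta$ over good triples gives, for $a\notin H$,
\[
n_{H+a}=\omega_a(H)\,n_H+O(N\Delta),
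\]
since each term is used for at most $N$ choices of the third vertex. If $H$ joins the third vertex to an endpoint of $a$, there are at most $4K+2$ choices, and the error improves to $O(\Delta)$.

Fix $H=\{(1,2)\}$. The first estimate, applied to the empty graph, gives $n_H\ge c_1N^2$ for a constant $c_1>0$ once $\epsilon$ is small. For any two arcs $a,b$ incident with vertex 3, the improved estimate computes $n_{H+a+b}$ in two ways, and gives
\begin{equation}\label{e_gap}
n_H\,\big|\omega_a(H)\,\omega_b(H+a)-\omega_b(H)\,\omega_a(H+b)\big|=O(\Delta).
\end{equation}

If $\sigma>0$, take $a=(2,3)$ and $b=(1,3)$. The first product is $O(N^{-2})$. The second is at least a positive constant times $1/N$, because $b$ gives the endpoints of $a$ a common parent.

If $\sigma=0$ and $\pi\delta>0$, take $a=(1,3)$ and $b=(3,1)$, and put $u=(1-\delta)^w$ and $v=(1-\delta)^{w+1}$. The difference of the products is asymptotic to
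\[
\frac{c\pi uv}{N}\left[\frac1{1-\pi u}-\frac1{1-\pi v}\right],
\]
which is again at least a positive constant times $1/N$.

In both cases Equation~\ref{e_gap} gives $\Delta\ge c_2N$, with $c_2>0$ independent of $\epsilon$. This is a contradiction for $\epsilon<c_2$.
\end{proof}

\emph{Remark:} The double role bias alone is approximately well-posed only because it is almost never triggered. The restriction to sparse graphs in (ii) is needed: in the undichotomized model with $\sigma>0$ and $\delta=0$, the complete graph has $\Delta\le N^2(1-\sigma)^{N-2}$.

\section{Discussion}

\subsection{Implications for Inference}

Where a model is well-posed, Lemma~\ref{l_sq} gives the SFBN equilibrium explicitly. For example, the nondegenerate model with baseline and satiation effects has independent rows, and its likelihood is
\[
\mu(y)=\prod_{i\in V}\frac{h(\mathrm{outdeg}_i(y))}{\sum_{n=0}^{N-1}\binom{N-1}{n}h(n)},\qquad h(n)=\prod_{k<n}\frac{d(1-\delta)^k}{1-d(1-\delta)^k}.
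\]
The outdegree distribution is thus sufficient, and inference requires no simulation.

For models with a sibling bias, Theorem~\ref{t_approx} applies in particular to any SFBN equilibrium with bounded mean degree. The update probabilities then differ from the equilibrium's own conditionals by an amount proportional to $N$. Pseudolikelihood estimation cannot, therefore, be justified by treating the two as nearly equal. This supports the use of simulation-based methods such as those of \citet{butts2024}.

\subsection{Scope of the Classification}

We have not found the best threshold in Theorem~\ref{t_count}. The proof gives $N_0(r)=O(r^2)$ with generous constants, while the ERGM example shows only that the threshold must exceed $r$. For dichotomized statistics outside the standard family, our classification holds for almost every parameter value rather than for every value. We have also treated only the edgewise conditionals, and not the dyadic and triadic versions derived by \citet{skvoretz2004}.

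\section{Conclusion}

The ill-posedness found by \citet{butts2024} is the rule for conditionally specified biased nets. In a large network, bias events triggered by connected subgraphs of bounded size can consistently express reciprocity, or an effect of ego's outdegree, or an effect of alter's indegree, but only one of these at a time. Disconnected subgraphs add only dependence on the total number of ties or of mutual dyads. No choice of such events or of their probabilities yields closure, and for the sibling bias the failure persists in approximate form. Closure biases remain meaningful as mechanisms, but they should be understood as rules of a dynamic process rather than as conditional probabilities in the resulting network.

\end{document}
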